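\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf\large A SHORT PROOF OF NON-UNIQUENESS IN THE TWO-SPECTRA PROBLEM FOR STURM--LIOUVILLE OPERATORS WITH DELAY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Djuri\'c and Buterin proved that, for $a\in[\pi/3,2\pi/5),$ infinitely many potentials in
the expression $-y''(x)+q(x)y(x-a)$ can share both spectra associated with the conditions
$y'(0)=y^{(j)}(\pi)=0,$ $j=0,1.$ Their proof needs nonlinear representations of the characteristic
functions and an integral operator with an eigenfunction of zero mean, which they found by computer
experiments. We give a short self-contained proof that needs neither the representations nor a special
example. Two solutions are compared by a single integration by parts. The eigenfunction is chosen first, and
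the operator is then obtained from a Volterra equation. The proof covers all $a\in(0,2\pi/5)$ at once. It also
extends to every Robin condition at zero and to potentials of any finite smoothness.

\bigskip
{\large\bf 1. Introduction}
\medskip

Borg's theorem \cite{B} states that two spectra determine a Sturm--Liouville potential. Whether this survives
the introduction of a delay has been studied by many authors, see \cite{FY,BY,BoY,PVV,DB1,DB2,DB3} and the
references there. Let $a\in(0,\pi),$ and let $q\in L_2(0,\pi)$ be a complex-valued function vanishing on
$(0,a).$ For $j=0,1,$ we write ${\cal L}_j(q)$ for the problem
\begin{equation}\label{eq}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,
\end{equation}
\begin{equation}\label{bc}
c_0y'(0)-c_1y(0)=y^{(j)}(\pi)=0,
\end{equation}
where the complex numbers $c_0,c_1$ are not both zero. Our main subject is the Neumann condition at zero,
$(c_0,c_1)=(1,0).$ The Dirichlet condition corresponds to $c_0=0.$

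\smallskip
{\bf Inverse Problem 1.} Recover $q$ from the spectra of ${\cal L}_0(q)$ and ${\cal L}_1(q).$

\smallskip
Potentials with the same pair of spectra, counted with multiplicities, are called {\it iso-bispectral}. For
$a\ge2\pi/5,$ such potentials coincide \cite{BY,BoY,PVV}. Djuri\'c and Buterin showed that this threshold is
sharp. For $a\in[\pi/3,2\pi/5),$ they constructed infinite iso-bispectral families, first for the Dirichlet
condition \cite{DB1} and then for the harder Neumann condition \cite{DB2}. In \cite{DB3}, they carried both
results over to $a<\pi/3$ by using potentials that vanish beyond $3a.$

The only proof known to us in the Neumann case is that of \cite{DB2,DB3}, and it has two laborious parts.
First, the characteristic functions of a general potential are brought to a form containing an explicit
quadratic expression in $q.$ This form is quoted in \cite{DB2}, and its derivation occupies Section~2 of
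\cite{DB3}. Second, one needs a function $h$ for which a certain integral operator $M_h$ has the eigenvalue
$-1$ with an eigenfunction of zero mean. A trigonometric example was discovered numerically and then verified
by integration.

We keep the form of the potentials and the operator $M_h,$ which are due to Djuri\'c and Buterin, and replace
both parts of their proof. We never compute the characteristic functions: the difference of two solutions is
found directly (Lemma~1). Nor do we search for eigenfunctions of a given operator. The relation $M_hf=-f$ is a
linear Volterra equation {\it for $h,$} so $f$ can be prescribed, and its mean can be made zero from the
outset.

The tools are standard. Combinations of the type $y'(\pi)\pm i\rho y(\pi),$ $\rho^2=\lambda,$ have been used
for equations with delay before, e.g., in \cite{FY,BV}. Reducing a Volterra equation of the first kind to one
of the second kind by differentiation is classical.

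As a supplement, we treat an arbitrary condition (\ref{bc}) and potentials of class $C^k$ (Theorem~2). Here we
also use the familiar fact that Hankel operators anticommute with differentiation up to a boundary term. The
question of smoothness was raised in \cite{DB2}, where $W_2^1$-potentials were obtained for the Dirichlet
condition. We have not met higher smoothness, or the case $c_0c_1\ne0,$ in earlier counterexamples.

\bigskip
{\large\bf 2. The main results}
\medskip

Fix $a\in(0,2\pi/5)$ and $l$ such that $0<l\le\min\{a/2,\,\pi-5a/2\}.$ For $h,f\in L_2(0,l)$ and
$0\le x\le l,$ put
\begin{equation}\label{M}
K(x)=\int_x^l h(s)\,ds,\quad M_hf(x)=\int_x^l K(s)f(s-x)\,ds,\quad g(x)=K(x)\int_0^x f(t)\,dt.
\end{equation}
We extend $h,$ $f$ and $g$ by zero outside $[0,l].$ Let $q_0\in L_2(0,\pi)$ be any function that vanishes for
$x<3a/2$ and equals $h(x-5a/2)$ for $x>5a/2.$ Define
\begin{equation}\label{q}
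q_\alpha=q_0+\alpha p,\quad \alpha\in{\mathbb C},\qquad p(x)=f\Big(x-\frac{3a}2\Big)-g(x-2a).
\end{equation}
The two terms of $p$ are supported on non-overlapping intervals, so these potentials are pairwise distinct
whenever $f\ne0.$

\smallskip
{\bf Theorem 1. }{\it Let $(c_0,c_1)=(1,0),$ and suppose that
\begin{equation}\label{cond}
M_hf=-f,\qquad \int_0^l f(x)\,dx=0.
\end{equation}
Then all the potentials $q_\alpha,$ $\alpha\in{\mathbb C},$ are iso-bispectral.}

\smallskip
Theorem~1 of \cite{DB2} is the case $a\ge\pi/3,$ $l=\pi-5a/2$ and $q_0=0$ on $(0,5a/2).$ In the notation of
that paper, $f(x)=e_1(3a/2+x)$ and $h(x)=h_1(5a/2+x).$ The next statement shows that pairs satisfying
(\ref{cond}) are plentiful.

\smallskip
{\bf Proposition 1. }{\it For every real-valued $f\in C^2[0,l]$ with $f(0)\ne0$ and $f(l)=f'(l)=0,$ there is
a real-valued $h\in C[0,l]$ such that $M_hf=-f.$}

\smallskip
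For instance, the derivative $f$ of the polynomial $x(l-x)^3$ meets these requirements, and its mean is zero.
This gives the main result of \cite{DB2}, together with its extension to small delays in \cite{DB3}.

\smallskip
{\bf Corollary 1. }{\it For the Neumann condition at zero and each $a\in(0,2\pi/5),$ there is an infinite
family (\ref{q}) of distinct iso-bispectral potentials. Hence the solution of Inverse Problem~1 is not
unique.}

\smallskip
The following supplement is not needed for Corollary~1.

\smallskip
{\bf Theorem 2. }{\it Let $a\in(0,2\pi/5),$ $(c_0,c_1)\ne(0,0)$ and $k\in{\mathbb N}$ be arbitrary. Then $h,$
$q_0$ and $f\ne0$ can be chosen so that all the potentials $q_\alpha$ are iso-bispectral and belong to
$C^k[0,\pi].$}

\bigskip
{\large\bf 3. The proofs}
\medskip

Let $y_\alpha$ solve (\ref{eq}) with $q=q_\alpha$ and $y_\alpha(0)=c_0,$ $y_\alpha'(0)=c_1.$ This solution is
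uniquely determined step by step on intervals of length $a,$ and it is entire in $\lambda.$ The spectrum of
${\cal L}_j(q_\alpha)$ consists of the zeros of the characteristic function
$\lambda\mapsto y_\alpha^{(j)}(\pi),$ with their multiplicities.

Fix $\alpha\ne0$ and $\lambda=\rho^2\ne0,$ and put $u=(y_\alpha-y_0)/\alpha.$ By continuity in $\lambda,$
iso-bispectrality follows once we show that $u(\pi)=u'(\pi)=0$ for all such $\alpha$ and $\lambda.$ Since $u$
does not change when $\rho$ is replaced by $-\rho,$ it is enough to prove that
\begin{equation}\label{goal}
u'(\pi)-i\rho u(\pi)=0\quad\mbox{for all }\rho\ne0.
\end{equation}
On $[0,3a/2]$ the potentials vanish. There $u=0,$ and $y_\alpha$ coincides with
\begin{equation}\label{phi}
\varphi(x)=Ae^{i\rho x}+Be^{-i\rho x},\qquad A+B=c_0,\quad i\rho(A-B)=c_1.
\end{equation}
For $w\in L_2(0,l),$ we write $\widehat w=\int_0^l w(x)e^{2i\rho x}\,dx.$

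\smallskip
{\bf Lemma 1. }{\it For any $h,f\in L_2(0,l),$
\begin{equation}\label{id}
\big(u'(\pi)-i\rho u(\pi)\big)e^{i\rho\pi}
=e^{2i\rho a}\big(A\widehat f+B\widehat{M_hf}\big)+Be^{i\rho a}\int_0^l(f-M_hf)\,dx.
\end{equation}}

{\it Proof.} Subtracting the equations for $y_\alpha$ and $y_0$ gives
$u''+\rho^2u=p(x)y_\alpha(x-a)+q_0(x)u(x-a).$ The first term vanishes for $x>5a/2,$ and the second for
$x<5a/2.$ Therefore
$$
u''+\rho^2u=r,\qquad r(x)=p(x)\varphi(x-a)+h\Big(x-\frac{5a}2\Big)u(x-a).
$$
Since $u(0)=u'(0)=0,$ it follows that
\begin{equation}\label{var}
u'(x)\pm i\rho u(x)=\int_0^x r(t)e^{\pm i\rho(x-t)}\,dt.
\end{equation}
By (\ref{var}) with the lower sign, the left-hand side of (\ref{id}) is
$\int_0^\pi r(t)e^{i\rho t}\,dt=I_1+I_2,$ where the two terms of $r$ contribute
$$
I_1=\int_0^\pi p(t)\big(Ae^{i\rho(2t-a)}+Be^{i\rho a}\big)\,dt
=Ae^{2i\rho a}\widehat f-Ae^{3i\rho a}\widehat g+Be^{i\rho a}\int_0^l(f-g)\,dx,
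$$
$$
I_2=\int_0^l h(s)v(s)\,ds,\qquad v(s)=u\Big(\frac{3a}2+s\Big)e^{i\rho(5a/2+s)}.
$$
We have $r=0$ on $(0,3a/2)$ and $r(3a/2+t)=f(t)\varphi(a/2+t)$ for $0<t<l.$ So (\ref{var}) with the upper sign
gives
$$
v'(s)=\int_0^s f(t)\big(Ae^{i\rho(3a+2s)}+Be^{2i\rho(a+s-t)}\big)\,dt,\quad 0\le s\le l.
$$
The substitution $x=s-t$ shows that
\begin{equation}\label{fub}
\int_0^l K(s)\int_0^s f(t)e^{2i\rho(s-t)}\,dt\,ds=\widehat{M_hf},\quad \rho\in{\mathbb C}.
\end{equation}
Hence, integrating by parts with $v(0)=K(l)=0,$ we obtain
$$
I_2=\int_0^l K(s)v'(s)\,ds=Ae^{3i\rho a}\widehat g+Be^{2i\rho a}\widehat{M_hf}.
$$
In the sum $I_1+I_2,$ the terms with $\widehat g$ cancel. Finally, (\ref{fub}) at $\rho=0$ reads
$\int_0^l g\,dx=\int_0^l M_hf\,dx,$ and (\ref{id}) follows. $\hfill\Box$

\smallskip
{\it Proof of Theorem~1.} Here $A=B=1/2.$ By (\ref{cond}), both terms on the right of (\ref{id}) vanish, which
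gives (\ref{goal}). $\hfill\Box$

\smallskip
{\it Proof of Proposition~1.} Let $h$ be continuous. Differentiating $M_hf(x)=\int_0^{l-x}K(x+t)f(t)\,dt$ and
using $K(l)=0,$ we get
$$
(M_hf)'(x)=-\int_x^l h(s)f(s-x)\,ds.
$$
Thus $M_hf+f$ and its derivative vanish at $x=l.$ Consequently, $M_hf=-f$ if and only if $(M_hf+f)''=0,$ that
is,
\begin{equation}\label{vol}
f(0)h(x)+\int_x^l f'(s-x)h(s)\,ds=-f''(x),\quad 0\le x\le l.
\end{equation}
As $f(0)\ne0,$ this is a Volterra equation of the second kind with real continuous data. Successive
approximations converge to its real continuous solution $h.$ $\hfill\Box$

\smallskip
This completes the proof of the main result. The rest of the paper contains the supplements.

\smallskip
{\bf Remark 1.} The explicit example of \cite{DB2} can now be derived. Let $\kappa=\pi/l.$ The function
$f(x)=\cos\kappa x+\cos2\kappa x$ has zero mean and satisfies the hypotheses of Proposition~1. Put
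$F(x)=\int_0^x f(t)\,dt$ and $H(x)=h(l-x).$ Integration by parts turns $M_hf(l-x)=-f(l-x)$ into
$$
\int_0^x H(t)F(x-t)\,dt=\cos\kappa x-\cos2\kappa x.
$$
Solving this equation for all $x\ge0,$ we find that the Laplace transform of $H$ is
$$
\Big(\frac z{z^2+\kappa^2}-\frac z{z^2+4\kappa^2}\Big)\Big/
\Big(\frac1{z^2+\kappa^2}+\frac1{z^2+4\kappa^2}\Big)=\frac{3\kappa^2z}{2z^2+5\kappa^2}.
$$
Hence $h(x)=\frac32\kappa^2\cos\big(\sqrt{5/2}\,\kappa(l-x)\big).$ For $l=\pi-5a/2,$ this is the pair in
Proposition~1 of \cite{DB2}.

\smallskip
{\it Proof of Theorem~2.} Take an odd $m\ge k+2$ and put $\Phi(x)=x^m(l-x)^{2m+1}.$ The polynomial
$\Phi^{(m)}$ is nonzero at $0$ and has a zero of order $m+1$ at $l.$ Proposition~1 provides $h$ with
$M_h\Phi^{(m)}=-\Phi^{(m)}.$ For $0\le n<m,$ we have $\Phi^{(n)}(0)=0,$ so differentiation in (\ref{M}) gives
$(M_h\Phi^{(n)})'=-M_h\Phi^{(n+1)}.$ Both $\Phi^{(n)}$ and $M_h\Phi^{(n)}$ vanish at $l,$ and descending
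induction on $n$ yields $M_h\Phi^{(n)}=(-1)^n\Phi^{(n)}.$ In particular,
$$
M_h\Phi=\Phi,\qquad M_h\Phi'=-\Phi'.
$$
Choose $f=c_0\Phi'+2c_1\Phi,$ which is a nonzero polynomial. By (\ref{phi}),
$$
f-M_hf=2c_0\Phi',\qquad (Af+BM_hf)e^{2i\rho x}=c_0(A-B)\big(\Phi e^{2i\rho x}\big)'.
$$
Since $\Phi(0)=\Phi(l)=0,$ both expressions have zero integral over $(0,l).$ Thus (\ref{id}) implies
(\ref{goal}).

It remains to check smoothness. The function $h$ solves (\ref{vol}) with $\Phi^{(m)}$ in place of $f.$ The
data of that equation are polynomials, and its right-hand side has a zero of order $m-1\ge k+1$ at $l.$
Differentiating it repeatedly, we see that $h\in C^\infty[0,l]$ and $h^{(n)}(l)=0$ for $0\le n\le k.$ It then
follows from the formulae for $f$ and $g$ that both functions vanish at $0$ and at $l$ together with their
first $k$ derivatives. So $p\in C^k[0,\pi].$ Also, $h(x-5a/2)$ belongs to $C^k[5a/2,\pi].$ We take for $q_0$
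any $C^k$-extension of this function to $[0,\pi]$ that vanishes on $[0,3a/2].$ $\hfill\Box$

\end{document}
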